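\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\mathrm{M}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hess}{\mathscr{H}}

\begin{document}

\title[The Potts model, one variable at a time]{Hodge--Riemann relations for the Potts model,\\ one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"and\'en and Huh showed that, for $0<q\le 1$, the Hessian of the homogeneous
multivariate Tutte polynomial of a matroid has exactly one positive eigenvalue on
the positive orthant. We give a short proof of this theorem and of its nonsingular
refinement for partial derivatives. The inductive step is a single application of
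the chain rule.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a matroid on $[n]=\{1,\ldots,n\}$ with $n\ge 2$, and let $I_k$ count its
independent sets of size $k$. Mason \cite{Mason} conjectured that each of the sequences
\[
I_k, \qquad k!\,I_k, \qquad I_k\Big/\binom nk
\]
is log-concave. The first conjecture was settled in \cite{AHK} and the second in
\cite{HSW}. The third and strongest was proved independently by Br\"and\'en and Huh
\cite{BH18} and by Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV}. Br\"and\'en and
Huh derive it from a theorem on the Hessian of the Potts model partition function;
see also \cite[Theorem 4.10]{BH20} and the generalization in \cite{ACDEHW}. This note
gives a simpler, self-contained proof of that theorem.

The existing arguments consist of a computation with one quadratic form and a passage
from the partial derivatives of a polynomial $F$ to $F$ itself. The second part
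carries the difficulty, and it has been handled in three main ways.
\begin{enumerate}[(1)]\itemsep 5pt
\item In \cite{BH18}, one compares the kernels of the Hessians of $F$ and of its
derivatives, and then finds the signature by deforming $F$ to an elementary symmetric
polynomial.
\item In \cite[Lemma 2.8]{BL}, one derives a quadratic matrix inequality for the
Hessian and applies the Perron--Frobenius theorem. For related spectral arguments,
see \cite{Opp,CP,CL}.
\item In \cite[Section 3]{ALOV}, one uses several equivalent forms of log-concavity
to prove a criterion for a sum of two polynomials to be log-concave. One then adds the
terms of $\sum_i a_i\partial_iF$ in an order supplied by a connectivity hypothesis,
and returns to $F$ through Euler's identity.
\end{enumerate}
The criteria in (2) and (3) do not assert that the Hessian is nonsingular.

We replace this part by Lemma \ref{step}, whose proof is one formula for the second
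derivative of $\log(G+tK)$. It needs no homogeneity, no connectivity and no facts about
indefinite forms, and it gives the signature and the nonsingularity together. Unlike
the general criteria above, it uses that the partition function is affine in each
variable $w_1,\ldots,w_n$.

The closest earlier argument is (3), which also treats the coordinates one after
another. There they are the coordinates of a direction of differentiation; here they
are the coordinates of the point at which the Hessian is evaluated. The
Cauchy--Schwarz estimate over parallel classes in Lemma \ref{base} is that of
\cite[Lemma 4]{BH18} and \cite[Lemma 4.2]{ALOV}, slightly rearranged. The limit
argument for Theorem \ref{main} and the deductions in Section \ref{consequences}
follow \cite{BH18}.

\section{The Hessian of the partition function}

Fix $0<q\le 1$, and write $\rk$ for the rank function of $\M$. Our matroid terminology
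is that of \cite{Oxley}. For a sequence $c=(c_0,\ldots,c_n)$ of positive numbers, put
\[
\Z_{\M,c}=\sum_{k=0}^n c_k\,\Z^k_\M\,w_0^{n-k},
\qquad\text{where}\qquad
\Z^k_\M=\sum_{A\subseteq[n],\ |A|=k} q^{-\rk(A)}\prod_{i\in A}w_i .
\]
The choice $c=(1,\ldots,1)$ gives the \emph{homogeneous multivariate Tutte polynomial}
$\Z_\M$, a homogenization of the $q$-state Potts model partition function. We write
$\partial_i=\partial/\partial w_i$ and denote the Hessian matrix of a function $f$ by
$\Hess_f$. Partial derivatives may have any order, including zero.

\begin{theorem}[Br\"and\'en--Huh]\label{main}
Let $F$ be $\Z_\M$, or any nonzero partial derivative of $\Z_\M$ of degree at least
two. Then $\Hess_F(w)$ has exactly one positive eigenvalue for every
$w\in\R^{n+1}_{>0}$.
\end{theorem}

This is a limiting case of the next theorem, in which $c$ is \emph{strictly
log-concave}: $c_k^2>c_{k-1}c_{k+1}$ for $0<k<n$. Each derivative is regarded as a
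function of the variables that occur in it.

\begin{theorem}\label{strict}
Let $c$ be strictly log-concave, and let $F$ be a nonzero partial derivative of
$\Z_{\M,c}$ of degree at least two. At every point $w$ with nonnegative coordinates
and $w_0>0$,
\begin{enumerate}[(i)]\itemsep 5pt
\item $\Hess_{\log F}(w)$ is negative definite, and
\item $\Hess_F(w)$ is nonsingular and has exactly one positive eigenvalue.
\end{enumerate}
\end{theorem}

Part (ii) contains \cite[Theorem 2]{BH18}. The conventions on the degree and on the
variables are implicit there, since without them the Hessian has a zero row.

We first verify (i) at $e_0=(1,0,\ldots,0)$, and then raise the remaining coordinates
from zero one by one.

\begin{lemma}\label{base}
Let $c$ be strictly log-concave, let $2\le d\le n$, and let
$F=\partial_0^{n-d}\Z_{\M,c}$. Then $\Hess_{\log F}(e_0)$ is negative definite.
\end{lemma}

\begin{proof}
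After division by the positive number $F(e_0)$, we have
\[
F=w_0^d+\frac{d\,c_1}{n\,c_0}\,\Z^1_\M\,w_0^{d-1}
+\frac{d(d-1)\,c_2}{n(n-1)\,c_0}\,\Z^2_\M\,w_0^{d-2}+\cdots .
\]
Differentiate at $e_0$ in a direction $(s,u)\in\R\times\R^n$, and put
$\sigma=\Z^1_\M(u)$. Completing the square in $(\log F)''=F''-(F')^2$ gives
\[
(\log F)''=-d\Big(s+\frac{c_1\sigma}{n\,c_0}\Big)^2
-\frac{d(d-1)}{n(n-1)\,c_0^2}
\Big[\Big(1-\frac1n\Big)c_1^2\,\sigma^2-2c_0c_2\,\Z^2_\M(u)\Big].
\]
For $u=0$ this is $-ds^2$, so it suffices to show that the bracket is positive for
$u\ne0$.

Let $y_i=q^{-\rk(i)}u_i$, so that $\sigma=\sum_i y_i$. Partition $[n]$ into blocks $P$,
namely the parallel classes and one singleton for each loop. For $i\neq j$, the term
$q^{-\rk(\{i,j\})}u_iu_j$ equals $qy_iy_j$ if $i$ and $j$ share a block, and $y_iy_j$
otherwise. Therefore
\[
2\,\Z^2_\M(u)=\sigma^2-q\sum_i y_i^2-(1-q)\sum_P\Big(\sum_{i\in P}y_i\Big)^2 .
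\]
If $\sigma=0$, this is negative, and the bracket is positive. If $\sigma\ne0$, both
sums of squares are at least $\sigma^2/n$ by the Cauchy--Schwarz inequality. Then
$2\,\Z^2_\M(u)\le(1-\frac1n)\sigma^2$, and the bracket is positive because
$c_0c_2<c_1^2$.
\end{proof}

The next lemma is the whole of the inductive step.

\begin{lemma}\label{step}
Let $F(x,t)=G(x)+tK(x)$, where $G$ and $K$ are polynomials that are positive at a
point $p$. Suppose that $\Hess_{\log K}(p)$ is negative semidefinite and
$\Hess_{\log F}(p,0)$ is negative definite. Then $\Hess_{\log F}(p,t)$ is negative
definite for all $t\ge0$.
\end{lemma}

\begin{proof}
Put $R=G/K$, so that $\log F=\log K+\log(t+R)$. Differentiating twice at $(p,t)$ in a
direction $(u,s)$, we get
\begin{equation}\label{key}
(t+R)\,(\log F)''
= t\,(\log K)''+\Big[R\,(\log K)''+R''\Big]-\frac{(s+R')^2}{t+R}. \tag{$*$}
\end{equation}
The first and last terms on the right are nonpositive. The bracket depends on neither
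$t$ nor $s$, and the choice $t=0$, $s=-R'$ shows that it is negative when $u\ne0$.
When $u=0$, the right side is $-s^2/(t+R)$. Since $t+R>0$, it follows that
$(\log F)''<0$ whenever $(u,s)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
For $i\in[n]$ we have $\partial_i^2\Z_{\M,c}=0$ and
\[
\partial_i\Z_{\M,c}=q^{-\rk(i)}\,\Z_{\M/i,\,(c_1,\ldots,c_n)},
\]
where $\M/i$ is the contraction. After changing $\M$, $n$ and $c$ and dropping a
positive factor, we may thus assume that $F=\partial_0^{n-d}\Z_{\M,c}$ with
$2\le d\le n$. This polynomial has nonnegative coefficients and contains the monomials
$w_0^d$ and $w_0^{d-1}w_i$ for all $i\in[n]$.

We prove (i), for all $\M$, $c$ and $d$ at once, by induction on the number of nonzero
coordinates of $w$. If $w=w_0e_0$, then $\Hess_{\log F}(w)=w_0^{-2}\Hess_{\log F}(e_0)$
by homogeneity, and Lemma \ref{base} applies. Otherwise choose $i\in[n]$ with $w_i>0$,
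write
\[
F=G+w_iK,\qquad G=F|_{w_i=0},\qquad K=\partial_iF,
\]
and let $p$ be $w$ with its $i$-th coordinate omitted. Both $G(p)$ and $K(p)$ are
positive because $w_0>0$. By induction, $\Hess_{\log F}(p,0)$ is negative definite.
Moreover, $\Hess_{\log K}(p)$ is negative semidefinite: by induction if $d\ge3$, and
because $K$ is linear if $d=2$. Lemma \ref{step} with $t=w_i$ now gives (i).

For (ii), note that
\[
\Hess_F=F\,\Hess_{\log F}+\frac{\nabla F\,(\nabla F)^T}{F}.
\]
By (i), $\Hess_F(w)$ is negative definite on the hyperplane orthogonal to
$\nabla F(w)$, so at least $n$ of its $n+1$ eigenvalues are negative. The remaining
one is positive, since the diagonal entry $\partial_0^2F(w)$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{strict} to $c_k=e^{-\varepsilon k^2}$ and let
$\varepsilon\downarrow0$. Having at most one positive eigenvalue is a closed condition,
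and it is unaffected by the zero rows and columns of absent variables. A positive
eigenvalue exists because $\partial_0^2F(w)>0$.
\end{proof}

Lemma \ref{step} has a geometric meaning. The level set $F=\lambda$ is the graph of the
function $t=(\lambda-G)/K$. Raising $\lambda$ adds a positive multiple of $1/K$, which
is convex when $K$ is log-concave. So if one level set is convex over the point $p$,
then so are all the higher ones.

\section{Consequences}\label{consequences}

For completeness, we recall how Theorem \ref{main} yields the ultra log-concavity of
the Potts model \cite{BH18} and Mason's strongest conjecture \cite{ALOV,BH18}.

\begin{corollary}\label{ulc}
For $w\in\R^n_{\ge0}$, the numbers $z_k=\Z^k_\M(w)/\binom nk$ satisfy
$z_k^2\ge z_{k-1}z_{k+1}$ for $0<k<n$.
\end{corollary}

\begin{proof}
Let $H$ be the Hessian of $\partial_0^{n-k-1}\Z_\M$ at $v=(0,w)$. By Theorem
\ref{main} and continuity, $H$ has at most one positive eigenvalue. Hence the matrix
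\[
\begin{pmatrix} e_0^THe_0 & e_0^THv\\ v^THe_0 & v^THv\end{pmatrix}
=\frac{n!}{(k-1)!}\begin{pmatrix} z_{k-1} & z_k\\ z_k & z_{k+1}\end{pmatrix}
\]
is not positive definite. Its diagonal is nonnegative, so its determinant is at most
zero.
\end{proof}

\begin{corollary}\label{mason}
The sequence $I_k/\binom nk$ is log-concave.
\end{corollary}

\begin{proof}
At $w=(q,\ldots,q)$ we have $\Z^k_\M(w)=\sum_{|A|=k}q^{|A|-\rk(A)}$, which tends to
$I_k$ as $q\downarrow0$. Take this limit in Corollary \ref{ulc}.
\end{proof}

\end{document}
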